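# Right-angled Artin groups are flawed exactly when their graphs are weakly chordal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florentino and Lawton conjectured that the character variety of a right-angled Artin group, or of any graph product of cyclic groups, in a reductive group deformation retracts onto its character variety in a maximal compact subgroup. We show that this holds if and only if the defining graph is weakly chordal. In particular, the conjecture is false for the pentagon and $\mathrm{SL}_3(\mathbb C)$. For weakly chordal graphs we obtain an equivariant retraction of the whole representation space, for every real or complex reductive group.

## 1. Introduction

Let $G$ be a reductive group with maximal compact subgroup $K$. For a finitely generated group $\Gamma$, put
$$\mathfrak X_\Gamma(G)=\operatorname{Hom}(\Gamma,G)/\!/G,\qquad \mathfrak X_\Gamma(K)=\operatorname{Hom}(\Gamma,K)/K.$$
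Following [FL3], $\Gamma$ is *flawed* if $\mathfrak X_\Gamma(K)$ is a strong deformation retract of $\mathfrak X_\Gamma(G)$ for every connected complex reductive $G$.

Let $\Delta$ be a finite simple graph with vertex set $V$. A *graph product of cyclic groups* over $\Delta$ has one generator for each vertex, of prescribed order in $\{2,3,\dots,\infty\}$, subject to the relations that adjacent generators commute. If all orders are infinite, it is the right-angled Artin group $A_\Delta$.

**Conjecture** (Florentino–Lawton [FL2, §4], [FL3]). *Every right-angled Artin group, and more generally every graph product of cyclic groups, is flawed.*

### Previous results

- Free groups are flawed [FL1]. Casimiro, Florentino, Lawton and Oliveira [CFLO] extended this to real reductive $G$.
- Abelian groups were treated by Pettet–Souto [PS] and Florentino–Lawton [FL2], and nilpotent groups by Bergeron [B].
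- For any graph product of cyclic groups, [FL2] reduces the problem to representations in which each generator separately is conjugate into $K$.
- The strongest results I know on the conjecture are in [FL3]. Free products of nilpotent groups, "star-shaped" right-angled Artin groups, and products of a finite group with a free group are flawed. For connected $\Delta$, one distinguished irreducible component of $\mathfrak X_{A_\Delta}(G)$ retracts to its compact part.

I know of no earlier counterexample.

### New results

A *hole* is an induced cycle of length at least $5$. An *antihole* is an induced subgraph whose complement is such a cycle. A graph is *weakly chordal* if it has neither. This class contains all chordal graphs, their complements, and all graphs with no induced path on four vertices.

**Theorem A.** *Let $\Gamma$ be a graph product of nontrivial cyclic groups over $\Delta$. The following are equivalent.*

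1. *$\Delta$ is weakly chordal.*
2. *For every real reductive $G$, there is a $K$-equivariant strong deformation retraction of $\operatorname{Hom}(\Gamma,G)$ onto $\operatorname{Hom}(\Gamma,K)$.*
3. *For every real reductive $G$, there is a strong deformation retraction of $\mathfrak X_\Gamma(G)$ onto $\mathfrak X_\Gamma(K)$.*
4. *$\Gamma$ is flawed.*
5. *$\operatorname{Hom}(\Gamma,\mathrm U(m))\to\operatorname{Hom}(\Gamma,\mathrm{GL}_m(\mathbb C))$ is a homotopy equivalence for every $m$.*
6. *$\mathfrak X_\Gamma(\mathrm U(m))\to\mathfrak X_\Gamma(\mathrm{GL}_m(\mathbb C))$ is surjective on rational homology for every $m$.*

*If $\Delta$ has a hole, then (6) fails for $m=3$. If it has an antihole on $n$ vertices, then (6) fails for $m=n-2$.*

Real reductive groups here include complex groups and disconnected groups.

**Corollary B.** *A finite-index subgroup of $A_\Delta$ retracts onto a closed hyperbolic surface group if and only if $\Delta$ is not weakly chordal.*

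The analogous statement for surface subgroups, rather than retracts, is false [CSS].

### Method

The idea of [CFLO] is to combine the Cartan decomposition with the real Kempf–Ness theory of Richardson and Slodowy. For a free group one contracts each generator separately, but this destroys commutation relations. We apply the same two tools to pairs of centralizers, and obtain a flow that preserves the relations we need (§3).

We then enlarge, one edge at a time, a graph recording which sets of generators lie in a common compact subgroup. Weak chordality guarantees that there is always a next edge (§5). The converse uses explicit families of complex reflection groups (§6).

## 2. Conventions and a reduction

By a *real reductive group* we mean a group $G$ with $\mathbf G(\mathbb R)^0\subset G\subset\mathbf G(\mathbb R)$, where $\mathbf G\subset\mathrm{GL}_N(\mathbb C)$ is an algebraic group defined over $\mathbb R$ and stable under transposition. We take $K=G\cap \mathrm O(N)$. By Mostow's theorem this covers the groups of [CFLO]. The centralizer $Z_G(A)$ of any subset $A\subset K$ is again of this form.

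Write $g\cdot z=gzg^{-1}$ and $\theta z=(z^{-1})^T$. With the Frobenius norm, put
$$f(z)=\|z-\theta z\|^2=\|z\|^2+\|z^{-1}\|^2-2N.$$
This function is proper on $G$ and vanishes exactly on $K$.

Embed $G^r$ in a Euclidean space by applying $z\mapsto(z,z^{-1})$ to each entry. We use the following results of [RS], also recalled in [CFLO, §4].

**(R1)** A critical point of the squared norm on an orbit has minimal norm in that orbit. In that case the orbit is closed, and its minimal vectors form one $K$-orbit.

**(R2)** Let $Y\subset G^r$ be closed and invariant, and let $\mathcal M$ be its set of minimal vectors. The space $Y/\!/G$ of closed orbits is a Hausdorff quotient of $Y$, homeomorphic to $\mathcal M/K$. There is a $K$-equivariant strong deformation retraction of $Y$ onto $\mathcal M$.

Since $f\ge0$, every point of $K^r$ is minimal.

**Lemma 1.** *Suppose that $\operatorname{Hom}(\Gamma,Z_K(A))\to\operatorname{Hom}(\Gamma,Z_G(A))$ is a weak homotopy equivalence for every closed subgroup $A\subset K$. Then the retractions in Theorem A(2) and (3) exist for $G$.*

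*Proof.* These are the maps induced on $A$-fixed sets by the inclusion $\operatorname{Hom}(\Gamma,K)\subset\operatorname{Hom}(\Gamma,G)$. Both spaces have finitely many orbit types and semialgebraic fixed sets, so they are $K$-ANRs [J]. A map of $K$-ANRs that is a homotopy equivalence on all fixed sets is a $K$-homotopy equivalence [JS]. A closed inclusion of $K$-ANRs is a $K$-cofibration, so we obtain an equivariant strong deformation retraction $F_t$.

Let $r$ be the retraction onto $\mathcal M$ given by (R2). Then $r\circ F_t$ is an equivariant strong deformation retraction of $\mathcal M$ onto $\operatorname{Hom}(\Gamma,K)$. Divide by $K$. ∎

## 3. A flow that preserves commutation

Let $H\subset M$ be centralizers in $G$ of subsets of $K$, with Lie algebras $\mathfrak h\subset\mathfrak m$. We consider two cases.

- **(I)** $Y$ is the $M$-conjugacy class of an element of $K$. This element need not lie in $M$.
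- **(II)** $Y=M=H=G$.

In both cases $Y$ is a closed $\theta$-stable submanifold of $G$. Case (II) plays the role of the centralizer-preserving deformations of [PS, FL2].

**Lemma 2.** *There are continuous functions of $(z,t)\in Y\times[0,\infty)$, written $z_t\in Y$, $h_t\in H$ and, in case (I), $g_t\in M$, with initial values $z,1,1$, such that:*

*(a) If $z\in K$ then $z_t\in K$. Moreover $f(z_t)\to0$ uniformly for $z$ in compact sets.*

*(b) For $z$ in a compact set and all $t\geq 0$, the elements $z_t,h_t,g_t$ stay in a compact subset of $G$.*

*(c) In case (I), $z_t=(h_tg_t)\cdot z$, and $g_t$ commutes with $Z_H(z)$. In case (II), $h_t^{-1}\cdot z_t$ commutes with $Z_G(z)$.*

*Proof.* Define a surjection $\sigma_z:\mathfrak m\to T_zY$ by $\sigma_zX=[X,z]$ in case (I), and by $\sigma_zX=Xz$ in case (II).

Call a pair of smooth maps $\eta:Y\to\mathfrak h$, $\xi:Y\to\mathfrak m$ *admissible* if $\xi$ is a locally finite sum $\sum\phi_a\xi_a$, where the $\phi_a$ are smooth functions and the $\xi_a$ are smooth $H$-equivariant maps. The pair defines the vector field
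$$W(z)=[\eta(z),z]+\sigma_z\xi(z).$$
Admissible pairs can be glued by partitions of unity. They are also preserved by the action of $\theta$, where $\theta X=-X^T$ on Lie algebras. We construct an admissible pair with $Wf\le -f$.

*Step 1: equivariant maps.* Let $\mathbf H\subset \mathrm{GL}_N(\mathbb C)$ be the Zariski closure of $H$. Suppose that $z$ is critical for $f$ on $H\cdot z$. Since $z$ is real, $(z,z^{-1})$ is then critical for the Hermitian norm on its $\mathbf H$-orbit. By Kempf–Ness [KN], the orbit $\mathbf O=\mathbf H\cdot z$ is closed, and the stabilizer $\mathbf H_z$ is stable under conjugate transposition. In particular $\mathbf H_z$ commutes with $z^T$.

Let $\mathcal I$ be the ideal of $\mathbf O$ in $\mathbb C[\mathrm{GL}_N]$. Tensor the surjections $\mathbb C[\mathrm{GL}_N]\to\mathbb C[\mathbf O]$ and $\mathcal I\to\mathcal I/\mathcal I^2$ with $\mathfrak m_{\mathbb C}$. They remain surjective on $\mathbf H$-invariants, because $\mathbf H$ is reductive. Taking real parts gives two facts.

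- Any $\mathbf H_z$-fixed element of $\mathfrak m$ is the value at $z$ of a smooth $H$-equivariant map $\mathrm{GL}_N(\mathbb R)\to\mathfrak m$.
- Let $\ell$ be a linear map from real matrices to $\mathfrak m$ that kills $[\mathfrak h,z]$ and has $\mathbf H_z$-equivariant complexification. Then $\ell$ is the derivative at $z$ of such an equivariant map vanishing at $z$.

*Step 2: points outside $K$.* Let $z\in Y\setminus K$. We find an admissible pair with $Wf(z)<0$. If $z$ is not critical on $H\cdot z$, take a suitable constant $\eta$ and $\xi=0$.

Otherwise Step 1 applies. Differentiation gives $df(\sigma_zX)=2\operatorname{tr}(X\nu)$, where
$$\nu=[z,z^T]+[z^{-1},(z^{-1})^T]\ \text{ in (I)},\qquad \nu=zz^T-(zz^T)^{-1}\ \text{ in (II)}.$$
The trace form is nondegenerate on $\mathfrak m$. Let $\mu\in\mathfrak m$ be the projection of $\nu$ with respect to this form. Then $\mu$ is symmetric and fixed by $\mathbf H_z$, because $\nu$ is.

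Also $\mu\ne0$. In case (I), $\mu=0$ would make $z$ minimal in $Y$ by (R1), forcing $f(z)=0$. In case (II), $X=\log(zz^T)\in\mathfrak m$ has $\operatorname{tr}(X\nu)>0$.

Choose $\eta=0$ and an equivariant $\xi$ with $\xi(z)=-\mu$. Then $Wf(z)=-2\operatorname{tr}\mu^2<0$. In either situation, rescaling gives $Wf\le-f$ near $z$.

*Step 3: points of $K$.* Let $z\in Y\cap K$. Step 1 applies. Write $T_zY=[\mathfrak h,z]\oplus\mathfrak n$ orthogonally. Let $\ell$ be orthogonal projection onto $\mathfrak n$, followed by the inverse of $\sigma_z|_{(\ker\sigma_z)^\perp}$. Its complexification is $\mathbf H_z$-equivariant, since $\mathbf H_z$ is stable under conjugate transposition.

Choose an equivariant $\xi$ with $\xi(z)=0$ and $d\xi_z=-\ell$. Choose a smooth $\eta$ with $\eta(z)=0$ such that $[d\eta_z(w),z]$ is minus the $[\mathfrak h,z]$-component of $w$. Then $W(z)=0$ and $dW_z=-\mathrm{id}$.

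These two properties survive averaging over $\theta$. After averaging, $w\mapsto W(w)+w$ is $\frac12$-Lipschitz near $z$. Therefore, for $w$ near $z$,
$$Wf(w)=2\langle w-\theta w,\ W(w)-W(\theta w)\rangle\le-f(w).$$

*Step 4: integration.* Glue these local pairs and average over $\theta$. We obtain an admissible pair with $Wf\le-f$ and with $\eta,\xi$ both $\theta$-equivariant. Since $f$ is proper, the flow $z_t$ of $W$ exists for all $t\ge0$, and $f(z_t)\le e^{-t}f(z)$. This proves (a).

Solve $\dot h=\eta(z_t)h$ with $h_0=1$. In case (I), also solve $\dot u=(\eta+\xi)(z_t)u$ with $u_0=1$, and put $g=h^{-1}u$. Then $z_t=u_t\cdot z$.

On compact sets,
$$\eta(w)+\eta(w)^T=\eta(w)-\eta(\theta w)=O\big(f(w)^{1/2}\big),$$
and likewise for $\xi$. So the symmetric parts of the coefficients in these equations are $O(e^{-t/2})$. Only the symmetric parts affect the growth of $\|h^{\pm1}\|$ and $\|u^{\pm1}\|$, so (b) follows from Grönwall's inequality.

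In case (I), equivariance of the $\xi_a$ gives
$$\dot g=\sum_a\phi_a(z_t)\,\xi_a(g\cdot z)\,g.$$
Regard the $\phi_a(z_t)$ as given functions of $t$. If $\lambda\in Z_H(z)$, then $\lambda g_t\lambda^{-1}$ solves the same initial value problem, so it equals $g_t$.

In case (II), $w_t=h_t^{-1}\cdot z_t$ solves $\dot w=\sum_a\phi_a(z_t)\xi_a(w)w$ with $w_0=z$, and the same argument applies. This proves (c). ∎

The next lemma will make the bounds in (b) uniform.

**Lemma 3.** *Consider triples $M=Z_G(A)$, $H=Z_G(A')$, $L=Z_G(A'')$, where $A',A''\subset K$ both contain $A$. There are only finitely many such triples, up to simultaneous conjugation by $K$ and conjugation of $L$ by $M\cap K$.*

*Proof.* Replace each of $A,A',A''$ by the subgroup of $K$ that fixes pointwise its commutant in the algebra of real matrices. This preserves centralizers and inclusions. The three sets are now isotropy groups for the action of $K$ on $N^2$-tuples of matrices.

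A linear representation of a compact Lie group has finitely many orbit types. Applying this to $K$ and then to $A'$, we see that the pairs $A\subset A'$ fall into finitely many $K$-conjugacy classes. So for fixed $A$ there are finitely many $A'$ up to conjugation by $N_K(A)$.

The subgroup $A\,Z_K(A)$ has finite index in $N_K(A)$, and $A$ normalizes $A'$. Hence there are finitely many $A'$ up to conjugation by $Z_K(A)=M\cap K$. The same holds for $A''$. ∎

## 4. From fibres to total spaces

The centralizers to which we apply Lemma 2 jump as the representation varies. The following variant of Smale's argument [Sm] allows us to ignore continuity between fibres.

**Lemma 4.** *Let $E$ be the direct limit of compact semialgebraic sets $E_1\subset E_2\subset\cdots$. Let $\varphi:E\to[0,\infty)$ be continuous and semialgebraic on each $E_c$, and put $E'=\varphi^{-1}(0)$. Let $\pi:E\to B$ be a continuous map to a Hausdorff space.*

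*Suppose that for every $c$ there is $c'\ge c$ with the following property. For each $b\in B$ there is a homotopy*
$$F_t:E_c\cap\pi^{-1}(b)\to E_{c'}\cap\pi^{-1}(b),\qquad t\in[0,\infty),$$
*that starts at the inclusion, keeps points of $E'$ in $E'$, and satisfies $\varphi\circ F_t\to0$ uniformly. Then $E'\to E$ is a weak homotopy equivalence.*

*Proof.* Write $E'_c=E'\cap E_c$. Fix $c$, a point $b$, and an open neighbourhood $U'$ of $b$.

We claim that $b$ has a neighbourhood $U$ such that $E_c\cap\pi^{-1}U$ can be deformed into $E'$ inside $E_{c'}\cap\pi^{-1}U'$, keeping points of $E'$ in $E'$.

The pair $(E_{c'},E'_{c'})$ is polyhedral. So some neighbourhood of $E'_{c'}\cap\pi^{-1}(b)$ in $E_{c'}$ deforms into $E'$, over $U'$ and relative to $E'$. For large $\tau$, the image of $F_\tau$ lies in the interior of that neighbourhood.

Both $E'_{c'}$ and $E_{c'}$ are ANRs. We can therefore extend $(F_t)_{t\le\tau}$ to a neighbourhood of the fibre in $E_c$, still starting at the inclusion: extend first on $E'_c$ with values in $E'_{c'}$, and then on $E_c$. By compactness, any neighbourhood of the fibre contains some $E_c\cap\pi^{-1}U$. Shrinking $U$ proves the claim.

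Now take a map $(D^n,S^{n-1})\to(E,E')$. It lands in some $E_{c_0}$. Put $c_{k+1}=c_k'$, and choose a metric on the compact metrizable space $\pi(E_{c_{n+1}})$. Call the diameter of the $\pi$-image of a map its *size*.

The claim and the Lebesgue number lemma give the following. For $0\le k\le n$ and $\varepsilon>0$, there is $\delta(k,\varepsilon)\in(0,\varepsilon]$ such that every map $(D^k,S^{k-1})\to(E_{c_k},E'_{c_k})$ of size less than $\delta(k,\varepsilon)$ compresses into $E'$, relative to its boundary, by a homotopy in $E_{c_{k+1}}$ of size less than $\varepsilon$.

Put $\varepsilon_n=1$ and $\varepsilon_{k-1}=\delta(k,\varepsilon_k)/3$. Triangulate $D^n$ so that all simplices have size less than $\varepsilon_{-1}$. We build a compression into $E'$ skeleton by skeleton, stationary on $S^{n-1}$. Over each $k$-simplex it will lie in $E_{c_{k+1}}$ and have size less than $\varepsilon_k$.

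For a $k$-simplex $\sigma$, the disc $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$ is already mapped into $E_{c_k}$, with boundary in $E'$ and size less than $3\varepsilon_{k-1}$. Compressing it gives the required extension. ∎

## 5. Weakly chordal graphs

### 5.1. Spaces of partly bounded representations

Let $\Sigma\cong G/K$ be the set of positive definite symmetric matrices in $G$, with the action $s\mapsto gsg^T$. It is a Hadamard manifold, and $K$ is the stabilizer of $1$. The sets
$$\Sigma_c=\{s:\operatorname{tr}s+\operatorname{tr}s^{-1}\le 2N+c\}$$
are compact, semialgebraic and geodesically convex, and they exhaust $\Sigma$.

Let $\mathcal Q$ be a family of subsets of $V$, and let $S\subset V$. Define $R_c(\mathcal Q;S)$ to be the set of $\rho\in\operatorname{Hom}(\Gamma,G)$ such that

- $f(\rho(v))\le c$ for all $v\in V$;
- $\rho(Q)$ has a common fixed point in $\Sigma_c$ for each $Q\in\mathcal Q$;
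- $\rho(S)\subset K$.

This set is compact and semialgebraic. Let $R(\mathcal Q;S)$ be the union over $c$, *with the direct limit topology*. Write $R(\mathcal Q)=R(\mathcal Q;\emptyset)$. Then $R(\emptyset)=\operatorname{Hom}(\Gamma,G)$ and $R(\mathcal Q;V)=\operatorname{Hom}(\Gamma,K)$, with their usual topologies.

**Lemma 5.** *(a) The space $R(\mathcal Q;S)$ is unchanged if we add to $\mathcal Q$ any of the following: a subset of $S$; a singleton consisting of a generator of finite order; or a union $Q\cup Q'$ of members of $\mathcal Q$ such that every vertex of $Q$ is adjacent in $\Delta$ to every vertex of $Q'$.*

*(b) If $S\in\mathcal Q$, then $R(\mathcal Q;S)\to R(\mathcal Q)$ is a weak equivalence.*

*Proof.* (a) It suffices to find a fixed point for the new set whose distance from $1$ is bounded in terms of $c$. In the first case use $1$. In the second, use the circumcentre of the finite orbit of $1$.

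In the third case, let $\rho(Q)$ fix $s$ and let $\rho(Q')$ fix $s'$. The fixed set of $\rho(Q)$ is closed, convex and $\rho(Q')$-invariant. Its point nearest to $s'$ is fixed by both sets, and lies within $d(s,s')$ of $s'$.

(b) Let $\widetilde R_c$ be the set of pairs $(\rho,s)\in R_c(\mathcal Q;\emptyset)\times\Sigma_c$ such that $\rho(S)$ fixes $s$. Its projection to $R_c(\mathcal Q;\emptyset)$ is a surjection of compact semialgebraic sets with contractible fibres. It is therefore a weak equivalence [Sm].

The map $(\rho,s)\mapsto(s^{-1/2}\cdot\rho,\ s)$ identifies $\varinjlim\widetilde R_c$ with $\varinjlim\big(R_c(\mathcal Q;S)\times\Sigma_c\big)$, since the two filtrations are cofinal in each other. Each $\Sigma_c$ is contractible, and restricting to $s=1$ proves (b). ∎

### 5.2. Adding edges

A *two-pair* in a graph is a pair of nonadjacent vertices such that every induced path between them has exactly two edges. Equivalently, deleting their common neighbours leaves them in different components.

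Every weakly chordal graph that is not complete has a two-pair [HHM]. Joining a two-pair by an edge preserves weak chordality [SS]. So if $\Delta$ is weakly chordal, there is a sequence
$$\Delta=\Delta_0\subset\Delta_1\subset\dots\subset\Delta_r,$$
where $\Delta_r$ is complete and each step joins a two-pair. The added edges do not represent commutation relations. The next lemma shows that enough of the edges we need are original ones.

**Lemma 6.** *Let $\{x,y\}$ be the two-pair joined in $\Delta_k$, and let $C$ be its set of common neighbours in $\Delta_k$. There is a partition $C=I\sqcup\Lambda$ such that $I$ is a clique of $\Delta_k$, and every vertex of $\Lambda$ is adjacent in $\Delta$ to every vertex of $J=I\cup\{x,y\}$.*

*Proof.* Bars denote complementary graphs. Let $J$ be the component containing $x$ and $y$ of the induced graph $\overline\Delta[C\cup\{x,y\}]$. Put $I=J\cap C$ and $\Lambda=C\setminus J$. The assertion about $\Lambda$ is then immediate.

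We claim that each $\overline{\Delta_j}[J]$ has at most one component containing an edge. This holds for $j=0$. Suppose that deleting an edge $ab$ from $\overline{\Delta_j}[J]$ produces two such components. Then there are neighbours $a'$ of $a$ and $b'$ of $b$ such that $a',a,b,b'$ is an induced path in $\overline{\Delta_j}$. So $a,b',a',b$ is an induced path in $\Delta_j$, and $\{a,b\}$ was not a two-pair. This proves the claim.

In $\overline{\Delta_k}[J]$, the edge $xy$ is a whole component. By the claim it is the only edge, so $I$ is a clique of $\Delta_k$. ∎

### 5.3. The homotopy equivalence

**Proposition 7.** *If $\Delta$ is weakly chordal, then $\operatorname{Hom}(\Gamma,K)\to\operatorname{Hom}(\Gamma,G)$ is a weak equivalence for every real reductive $G$.*

*Proof.* Let $\mathcal Q_k$ be the family of cliques of $\Delta_k$. We show that every map in
$$\operatorname{Hom}(\Gamma,K)\to R(\mathcal Q_r)\to\dots\to R(\mathcal Q_0)\to\operatorname{Hom}(\Gamma,G)$$
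is a weak equivalence. For the first map this is Lemma 5(b).

*The last map.* Let $\mathcal Q$ be a family of singletons, and let $v$ be a generator of infinite order with $\{v\}\notin\mathcal Q$. Apply Lemma 2(II) to $z=\rho(v)$, and define
$$\rho_t(v)=z_t,\qquad \rho_t(w)=h_t\cdot\rho(w)\quad(w\ne v).$$
By Lemma 2(c), $\rho_t$ is a representation. By (a) and (b), Lemma 4 applies with $B$ a point and $\varphi(\rho)=f(\rho(v))$. So $R(\mathcal Q;\{v\})\to R(\mathcal Q)$ is a weak equivalence.

By Lemma 5, $R(\mathcal Q\cup\{\{v\}\})\to R(\mathcal Q)$ is then a weak equivalence too. In this way we add all generators of infinite order. Lemma 5(a) adds those of finite order, and then all cliques of $\Delta$.

*The remaining maps.* Use the notation of Lemma 6, and put $S=I\cup\{x\}$. Both $S$ and $I\cup\{y\}$ belong to $\mathcal Q_k$.

Each new clique of $\Delta_{k+1}$ is the union of a subset of $J$ and a $\Delta_k$-clique in $\Lambda$. Hence $R(\mathcal Q_{k+1};J)=R(\mathcal Q_k;J)$ by Lemma 5(a). By Lemma 5(b), it suffices to show that
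$$E'=R(\mathcal Q_k;J)\ \subset\ E=R(\mathcal Q_k;S)$$
is a weak equivalence. We apply Lemma 4 with $\varphi(\rho)=f(\rho(y))$ and
$$\pi(\rho)=\big(\rho|_S,\ [\rho|_{I\cup\{y\}}]\big)\in K^S\times\big(G^{I\cup\{y\}}/\!/G\big).$$

Fix a nonempty fibre. On it, the groups $M=Z_G(\rho(I))$ and $H=Z_G(\rho(S))$ are constant. If $\rho\in E_c$ lies in the fibre, then $\rho(I\cup\{y\})$ fixes some $s\in\Sigma_c$. Since $\rho(I)\subset K$, we have $s^{1/2}\in M$ and $s^{-1/2}\cdot\rho(y)\in K$.

In particular the tuples $\rho|_{I\cup\{y\}}$ have closed orbits, so those coming from our fibre are conjugate to each other. They agree on $I$, so the conjugating elements lie in $M$. Thus $\rho(y)$ ranges in a single class $Y=M\cdot z_0$, with $z_0\in K$. By (R1), $Y\cap K=(M\cap K)\cdot z_0$. For $\rho\in E_c$ in the fibre, $\rho(y)$ lies in the compact set
$$Y_c=\{s^{1/2}\cdot z:\ s\in\Sigma_c\cap M,\ z\in Y\cap K\}.$$

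Let $D$ be the component of $y$ in $\Delta_k\setminus C$. It does not contain $x$. Apply Lemma 2(I) to $z=\rho(y)$, and define the bending deformation
$$\rho_t(w)=\begin{cases}(h_tg_t)\cdot\rho(w),&w\in D,\\ h_t\cdot\rho(w),&w\notin D.\end{cases}$$

The element $g_t$ commutes with $\rho(I)$ because it lies in $M$. It commutes with $\rho(\Lambda)$ because $\rho(\Lambda)\subset Z_H(\rho(y))$ by Lemma 6. So it commutes with $\rho(C)$.

Every clique of $\Delta_k$ either lies in $D\cup C$ or misses $D$. On each clique, $\rho_t$ is therefore conjugate to $\rho$, by $h_tg_t$ or by $h_t$. In particular $\rho_t$ is a representation. Also $\rho_t|_S=\rho|_S$, since $h_t\in H$. So $\rho_t$ stays in the fibre. By Lemma 2(a), the deformation preserves $E'$, and $\varphi(\rho_t)\to0$ uniformly on the part of the fibre in $E_c$.

Finally, $\rho_t\in E_{c'}$, where $c'$ depends only on $c$ and on bounds for $\|g_t^{\pm1}\|$ and $\|h_t^{\pm1}\|$ over $Y_c$. We must choose these bounds independently of the fibre.

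Put $L=Z_M(z_0)$. Under the identification $Y\cong M/L$, the subsets $Y\cap K$ and $Y_c$ and the conclusions of Lemma 2 depend only on $(M,H,L)$. Conjugation by $K$ transports these data and preserves norms. Changing $z_0$ conjugates $L$ by an arbitrary element of $M\cap K$. By Lemma 3, finitely many flows thus serve for all fibres. This gives a uniform $c'$, and Lemma 4 applies. ∎

## 6. Holes and antiholes

The graph product over an induced subgraph is a retract of $\Gamma$, so its pair of character varieties is a retract of the pair for $\Gamma$. To disprove (6), we may therefore assume that $\Delta$ itself is a hole or an antihole, with vertex set $\mathbb Z/n$. The antihole on five vertices is a hole, so we take $n\ge6$ for antiholes.

Put $m=3$ for a hole and $m=n-2$ for an antihole. Write $X=\mathfrak X_\Gamma(\mathrm{GL}_m(\mathbb C))$ and $X_u=\mathfrak X_\Gamma(\mathrm U(m))$. Homology has complex coefficients.

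### 6.1. Complex reflections

Consider tuples of rank-one idempotents $p_i=v_i\otimes\phi_i$ on $\mathbb C^m$ with $p_ip_j=p_jp_i=0$ for adjacent $i,j$. Let $P$ be their affine quotient by conjugation. Put $c_{ij}=\phi_i(v_j)$. Then $c_{ii}=1$, and traces of words in the $p_i$ are cyclic products of the $c_{ij}$.

For a generator $i$ of infinite order, let $(a_i,b_i)$ range over $(\mathbb C^*)^2$. For one of finite order, fix $a_i=1$ and fix a root of unity $b_i$ of that order. These parameters form a torus $T=(\mathbb C^*)^{2s}$, where $s$ is the number of generators of infinite order. Let $T^\circ$ be the subset where $a_i\ne b_i$ for all $i$. Define
$$\Psi:P\times T\to X,\qquad \rho(i)=a_i(1-p_i)+b_ip_i.$$
Since $m\ge3$, the characteristic polynomial of $\rho(i)$ determines $(a_i,b_i)$ continuously. On $T^\circ$ we then recover $p_i=(\rho(i)-a_i)/(b_i-a_i)$. So $\Psi$ is a topological embedding on $P\times T^\circ$.

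Call a tuple $p$ *rigid* if it is irreducible and, for every $i$, the commutant of $\{p_j: j\text{ adjacent to }i\}$ has dimension $2$.

**Lemma 8.** *If $p$ is rigid and $\tau\in T^\circ$, then $\Psi$ is a local homeomorphism at $(p,\tau)$.*

*Proof.* Let $\rho$ be the corresponding representation. Since it is irreducible, nearby points of $X$ come from representations $\rho'$ near $\rho$.

By semicontinuity, the images under $\rho'$ of the neighbours of $i$ have a commutant of dimension at most $2$. So $\rho'(i)$ satisfies a quadratic equation. Being close to $\rho(i)$, it has the form $a_i'(1-p_i')+b_i'p_i'$, with all data close to the original. In the finite-order case its eigenvalues are unchanged. For adjacent $i,j$, the product $p_i'p_j'$ is an idempotent close to $0$, and hence is $0$. ∎

### 6.2. Holes

We use the reflection groups of convex projective polygons, as in Vinberg [V], in the role of a Hitchin component.

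Let $v_1,\dots,v_n\in\mathbb C^3$, and write $[i,j,k]=\det(v_i,v_j,v_k)$. Suppose that all cyclically consecutive triples are independent. Let $p_i$ be the projection onto $v_i$ along the span of $v_{i-1},v_{i+1}$. This defines a point of $P$.

Call $v$ *positive* if it is real and $[i,j,k]>0$ for all cyclically ordered triples. This means that the $v_i$ span, in order, the edges of a cone over a convex $n$-gon.

Suppose that $v$ is positive and that $i,j$ are distinct and nonadjacent. Cramer's rule gives $\lambda v_i+v_j=\alpha v_{i-1}+\beta v_{i+1}$ with $\lambda,\alpha,\beta>0$. Applying $\phi_i$ gives $c_{ij}=-\lambda$. Now apply $\phi_j$. Since $n\ge5$, the vertex $j$ is not adjacent to both of $i\pm1$, so the right side is negative. Hence
$$c_{ij}<0,\qquad \operatorname{tr}(p_ip_j)=c_{ij}c_{ji}>1.\tag{$*$}$$

It follows that $p_{i-1},p_{i+1}$ act irreducibly on $\ker\phi_i$. They act by zero on $v_i$, so their commutant has dimension $2$. Any nonzero subspace invariant under the whole tuple contains some $v_i$. By $(*)$ and connectedness of $\overline\Delta$, it contains all of them. So positive tuples are rigid.

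**Lemma 9.** *(a) A limit of positive tuples whose consecutive triples are independent is positive.*

*(b) The positive tuples define a closed subset of $P$.*

*Proof.* (a) In the limit, all cyclically ordered determinants are nonnegative. By $(*)$, we still have $c_{ij}<0$ for distinct nonadjacent $i,j$.

Suppose that $[i,i+1,k]=0$ with $k\notin\{i-1,i,i+1,i+2\}$. Then $v_k=c_{ik}v_i+c_{i+1,k}v_{i+1}$, so $[i-1,i,k]<0$. This is a contradiction. Thus, for each side, all the other vertices lie strictly on its inner side, and the tuple is positive.

(b) Take a sequence of positive tuples converging in $P$. Rescale the vectors positively so that $c_{ij}=-1$ along an oriented spanning tree of $\overline\Delta$. By $(*)$, the reverse entries along the tree converge to negative numbers. Convergence of cyclic products then shows that the whole matrix $(c_{ij})$ converges. By $(*)$ again, the limit has the same pattern of zeros.

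That pattern forces any three consecutive rows, and any three consecutive columns, to be independent. For rows $1,2,3$, for instance, look at columns $2$, $4$ and $3$ in turn.

Use $\pm(\phi_1,\phi_2,\phi_3)$ as coordinates, with the sign that preserves orientation. Along a subsequence, the vectors $v_j=\pm(c_{1j},c_{2j},c_{3j})$ converge. The limit matrix has rank $3$ and its first three rows span its row space, so consecutive limit vectors are independent. Apply (a). ∎

Fix a positive quadruple $v_1,\dots,v_4$. Given $\alpha_k,\beta_k\in\mathbb C^*$ for $5\le k\le n$, define $v_k$ recursively by
$$[k-2,k-1,k]=\alpha_k,\qquad[1,k-1,k]=1,\qquad[1,2,k]=\beta_k.$$
This linear system is nonsingular, because $[1,k-2,k-1]$ and $[1,2,k-1]$ are nonzero. The construction identifies $(\mathbb C^*)^{2n-8}$ with an open set of configurations of $n$ points in $\mathbb P^2$ modulo $\mathrm{PGL}_3$. All of these have independent consecutive triples.

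Every positive configuration arises from positive parameters: normalize its first four points and rescale the remaining vectors. Conversely, the parameters giving positive tuples form a nonempty open subset of $\mathbb R_{>0}^{2n-8}$. This subset is closed by Lemma 9(a), so it is everything.

Composing with $\Psi$, we obtain a map
$$\Phi:\mathbb T=(\mathbb C^*)^{2n-8}\times T\to X.$$
Put $d=\dim_{\mathbb C}\mathbb T$. Let $Z_0\subset\mathbb T$ be the real orthant where $\alpha_k,\beta_k>0$, and where $a_i>0>b_i$ for the generators of infinite order. Put $Z=\Phi(Z_0)$. It has the following properties.

- **$Z$ is closed in $X$.** Along a convergent sequence the eigenvalues have nonzero limits, so $a_i$ and $b_i$ remain distinct. Now use Lemma 9(b).
- **$\Phi^{-1}(Z)=Z_0$, and $\Phi$ is an open embedding near $Z_0$.** An irreducible character determines the eigenvalues and the projective configuration. Near a positive tuple, every tuple of idempotents is determined by its vectors $v_i$ as above. Now use Lemma 8.
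- **$Z\cap X_u=\emptyset$.** Orthogonal rank-one projections have $\operatorname{tr}(p_ip_j)\le1$, contrary to $(*)$.

Excision gives $H_d(\mathbb T,\mathbb T\setminus Z_0)\cong H_d(X,X\setminus Z)$. The compact torus $(S^1)^d$ meets $Z_0$ transversally in one point. Its image in $H_d(X)$ is therefore nonzero in $H_d(X,X\setminus Z)$. Every class from $X_u$ vanishes in that group. **So (6) fails for holes.**

### 6.3. A criterion using one irreducible component

We use two standard facts. First, an affine variety of dimension $k$, possibly singular, has no homology above degree $k$ [Ha]. Second, Stokes' theorem holds for compact semialgebraic chains [He]. Note also that a holomorphic $k$-form integrates to zero over any such chain lying in a variety of dimension less than $k$.

The functions $\operatorname{tr}\rho(\gamma)+\operatorname{tr}\rho(\gamma^{-1})$ and $\sqrt{-1}\,(\operatorname{tr}\rho(\gamma)-\operatorname{tr}\rho(\gamma^{-1}))$ generate $\mathbb C[X]$ and are real on $X_u$. So we may embed $X$ in some $\mathbb C^q$ with $X_u\subset\mathbb R^q$. In particular, a subvariety of dimension $k$ meets $X_u$ in real dimension at most $k$.

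**Lemma 10.** *Let $X_1$ be an irreducible component of $X$, of dimension $d\geq 1$. If $H_d(X_1)\ne0$ and $H_d(X_1\cap X_u)=0$, then $H_d(X_u)\to H_d(X)$ is not surjective.*

*Proof.* Let $X_2$ be the union of the other components, and put $Y=X_1\cap X_2$. Then $\dim Y\le d-1$, so $H_d(Y)=0$. By Mayer–Vietoris, $H_d(X_1)\oplus H_d(X_2)\to H_d(X)$ is injective.

The map $H_{d-1}(Y\cap X_u)\to H_{d-1}(Y)$ is also injective. Indeed, take a nonzero simplicial $(d-1)$-cycle in a semialgebraic triangulation of $Y\cap X_u$. Some smooth form on $\mathbb R^q$ has nonzero integral over it. By Weierstrass approximation, so does some polynomial form $\alpha$. Extend $\alpha$ holomorphically to $\mathbb C^q$. Then $d\alpha$ integrates to zero over every semialgebraic $d$-chain in $Y$, so the cycle does not bound in $Y$.

Suppose that a nonzero $\gamma\in H_d(X_1)$ has the same image in $H_d(X)$ as some $\delta\in H_d(X_u)$. The Mayer–Vietoris boundary of $\delta$ vanishes in $H_{d-1}(Y)$, and hence in $H_{d-1}(Y\cap X_u)$. So $\delta$ is a sum of classes from $X_1\cap X_u$ and $X_2\cap X_u$. The first is zero by hypothesis. Thus the image of $\gamma$ comes from $H_d(X_2)$, contradicting the first paragraph. ∎

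### 6.4. Antiholes

Now distinct vertices are nonadjacent exactly when they are consecutive modulo $n$. We use the classical correspondence between periodic three-term recurrences and configurations on $\mathbb P^1$, familiar from Coxeter's frieze patterns.

Take distinct points $x_1,\dots,x_n\in\mathbb P^1$, lift them to $\mathbb C^2$, and write $[i,j]=\det(x_i,x_j)$. Define a cyclic tridiagonal matrix $(c_{ij})$ with unit diagonal by
$$c_{i,i-1}x_{i-1}+x_i+c_{i,i+1}x_{i+1}=0.$$
The entries $c_{i,i\pm1}$ are nonzero. The kernel of the matrix is therefore exactly the plane $L_x=\{(\ell(x_i))_i:\ell\in(\mathbb C^2)^*\}$.

On $\mathbb C^n/L_x\cong\mathbb C^m$, let $v_i$ be the image of the $i$-th basis vector, and let $\phi_i$ be the $i$-th row. This defines a morphism from the moduli space $M_{0,n}$ to $P$, with
$$u_i:=\operatorname{tr}(p_ip_{i+1})=\frac{[i-1,i]\,[i+1,i+2]}{[i-1,i+1]\,[i,i+2]}.$$
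The cross-ratios $u_1,\dots,u_{n-3}$ determine the point of $M_{0,n}$, so the morphism is injective.

These tuples are rigid. The neighbours of $i$ are $j=i+2,\dots,i-2$. Their vectors $v_j$ are independent, since no nonzero element of $L_x$ vanishes at $i-1,i,i+1$. So they form a basis of $\ker\phi_i$. Their rows $\phi_j$ are in echelon form and kill $v_i$, so they form a basis of the dual of $\ker\phi_i$.

Since the entries $c_{j,j\pm1}$ are nonzero, these $p_j$ act irreducibly on $\ker\phi_i$. They act by zero on $v_i$, so their commutant has dimension $2$. In the same way, the whole tuple is irreducible.

Any nearby tuple of idempotents has a cyclic tridiagonal matrix $(c_{ij})$ of rank $n-2$. Its kernel defines a nearby configuration, from which the tuple is recovered. By Lemma 8, the closure $X_1$ of
$$U=\Psi(M_{0,n}\times T^\circ)$$
is thus an irreducible component of $X$. It is birational to $M_{0,n}\times T$ and has dimension $d=n-3+2s$. We verify the hypotheses of Lemma 10.

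**Lemma 11.** $H_d(X_1\cap X_u)=0$.

*Proof.* On $X_1$, the characteristic polynomial of $\rho(i)$ has the form $(t-a_i)^{m-1}(t-b_i)$, with $a_i,b_i$ continuous. For unitary $\rho$, put $B_i=(\rho(i)-a_i)^*(\rho(i)-a_i)$.

The variable eigenvalues, together with the numbers $\operatorname{tr}(B_iB_{i+1})$ for $1\le i\le n-3$, define a continuous semialgebraic map
$$\kappa:X_1\cap X_u\to(S^1)^{2s}\times\mathbb R^{n-3}.$$
On $U\cap X_u$ we have $B_i=|b_i-a_i|^2p_i$. So there $\kappa$ determines $u_1,\dots,u_{n-3}$, and is injective. The set $(X_1\setminus U)\cap X_u$ has dimension less than $d$.

Suppose that $\delta$ is a nonzero simplicial $d$-cycle in $X_1\cap X_u$. A generic point $w$ of its support is the only preimage of $\kappa(w)$, and $\kappa$ is a local homeomorphism at $w$. So $\kappa_*\delta$ has nonzero local degree at $\kappa(w)$. This is impossible, since the target is a connected noncompact $d$-manifold. ∎

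**Lemma 12.** $H_d(X_1)\ne0$.

*Proof.* The rational form $\prod dx_i/\prod(x_i-x_{i+2})$ on $(\mathbb P^1)^n$ is $\mathrm{PGL}_2$-invariant. Dividing by an invariant volume form on $\mathrm{PGL}_2$ gives a top-degree form $\omega$ on $M_{0,n}$. In the coordinates $x_1=\infty$, $x_3=0$, $x_5=1$, it is, up to a constant,
$$\omega=\frac{\prod_{i\ne1,3,5}dx_i}{\prod_{i:\ 1\notin\{i,i+2\}}(x_i-x_{i+2})}.$$
(For odd $n$ this is a cell form in the sense of Brown, Carr and Schneps.) It is regular on the open set $\mathcal O\subset(\mathbb P^1)^{n-3}$ where $x_i\ne x_{i+2}$ for all $i$.

*Step 1: $\omega$ has a nonzero period on $\mathcal O$.* Put $y_j=x_{2j-1}$. If $n$ is odd, then
$$\omega=\pm\bigwedge_{j=4}^n d\log(y_j-y_{j-1}).$$
Integrate over the torus $|y_j-y_{j-1}|=1$, which lies in $\mathcal O$.

If $n=2k$, write $(x_2,x_4,\dots,x_{2k})=g(z_1,\dots,z_k)$, with $g\in\mathrm{PGL}_2(\mathbb C)$ and $(z_1,z_2,z_3)=(\infty,0,1)$. Then
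$$\omega=\mathrm{vol}(g)\wedge\bigwedge_{j=4}^k d\log(y_j-y_{j-1})\wedge\bigwedge_{j=4}^k d\log(z_j-z_{j-1}),$$
where $\mathrm{vol}$ is a nonzero invariant holomorphic $3$-form. Integrate over the product of $\mathrm{PU}(2)$ with the two tori.

*Step 2: poles on $\overline M_{0,n}$.* Each $u_i$ extends to a morphism $\overline M_{0,n}\to\mathbb P^1$. We claim that $\omega$ is regular wherever all the $u_i$ are finite.

Let $D_A$ be the boundary divisor on which the points indexed by $A$ collide, where $2\le|A|\le n-2$. Scaling those points by a parameter $\varepsilon$ shows that the order of $\omega$ along $D_A$ is
$$|A|-2-\#\{i:\ i,i+2\in A\}=\#\{i\in A:\ i+2\notin A\}-2.$$

Suppose this is negative. Let $w_i\in\mathbb Z/2$ be the indicator of $A$, and put $e_i=w_i+w_{i+1}$. Then $w_i\ne w_{i+2}$, or equivalently $e_i\ne e_{i+1}$, for at most two indices $i$. So the ones of $e$ form a single cyclic interval. Its length is even, since $\sum e_i=0$.

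Lengths $0$ and $2$ would give $|A|\in\{0,1,n-1,n\}$. So the length is at least $4$, and some four consecutive values $w_{i-1},w_i,w_{i+1},w_{i+2}$ alternate. Then $u_i=\infty$ on $D_A$. This proves the claim.

*Step 3: a cohomology class on $X_1$.* Choose a resolution $\widetilde X_1\to X_1$ on which the birational map to $\overline M_{0,n}\times T$ is a morphism. This is possible because $\overline M_{0,n}$ is projective and the rational functions $a_i^{\pm1},b_i^{\pm1}$ are integral over $\mathbb C[X_1]$. For a positive integer $e$, put
$$\Omega=\omega\wedge\bigwedge_{i\text{ of infinite order}}\Big(1-\frac{b_i}{a_i}\Big)^e\,\frac{da_i}{a_i}\wedge\frac{db_i}{b_i}.$$
On the part of $\widetilde X_1$ where all $a_i\ne b_i$, the functions $u_i=\operatorname{tr}(p_ip_{i+1})$ are regular. By Step 2, $\Omega$ is regular there. For large $e$ it is therefore regular on all of $\widetilde X_1$.

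By Step 1, $\Omega$ has a nonzero period on $\mathcal O\times T$, since each extra factor contributes $(2\pi\sqrt{-1})^2$. Choose a smooth variety with a proper birational morphism to $\mathcal O\times T$ and a compatible morphism to $\widetilde X_1$. Pullback along a proper birational morphism of smooth varieties is injective on cohomology. Hence $[\Omega]\ne0$ in $H^d(\widetilde X_1)$.

Let $F\subsetneq X_1$ be a closed subvariety outside which the resolution is an isomorphism, and let $\widetilde F$ be its preimage. Since $\dim\widetilde F<d$, the class $[\Omega]$ restricts to zero on $\widetilde F$. It therefore lifts to $H^d(\widetilde X_1,\widetilde F)\cong H^d(X_1,F)$, and so comes from $H^d(X_1)$. Thus $H^d(X_1)\ne0$. ∎

By Lemmas 10–12, **(6) fails for antiholes.**

## 7. Conclusion of the proofs

*Proof of Theorem A.* Proposition 7 applies to every centralizer $Z_G(A)$ with $A\subset K$. By Lemma 1, (1) therefore implies (2) and (3). The implications (3)⇒(4)⇒(6) and (2)⇒(5) are immediate.

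Centralizers in $\mathrm{GL}_m(\mathbb C)$ of subgroups of $\mathrm U(m)$ are products of general linear groups. So (5)⇒(6) follows from Lemma 1. Section 6 proves (6)⇒(1), with the stated values of $m$. ∎

For $\Gamma=A_\Delta$, the same failures occur for $\mathrm{SL}_m(\mathbb C)$. Indeed, $\mathfrak X_\Gamma(\mathrm{GL}_m(\mathbb C))$ is the quotient of $\mathfrak X_\Gamma(\mathrm{SL}_m(\mathbb C))\times(\mathbb C^*)^V$ by the finite group $(\mathbb Z/m)^V$, compatibly with the compact forms. Quotient maps by finite groups are surjective on rational homology, so surjectivity for $\mathrm{SL}_m$ would imply it for $\mathrm{GL}_m$.

*Proof of Corollary B.* Consider the property that every representation into every real reductive $G$ can be deformed to a representation into $K$. It clearly passes to retracts.

It also passes to a subgroup of finite index $r$. Induce a given representation to one with values in $G\wr S_r$, and deform this into $K\wr S_r$. The permutation action stays constant. Restricting to the subgroup and projecting to the factor of the trivial coset gives the required deformation.

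If $\Delta$ is weakly chordal, then $A_\Delta$ has this property by Theorem A. A closed hyperbolic surface group does not: after passing to an orientable cover, a Fuchsian representation into $\mathrm{SL}_2(\mathbb R)$ has nonzero Euler class, while representations into $\mathrm{SO}(2)$ have Euler class zero.

The converse combines known constructions. By retracting, we may assume that $\Delta$ is a hole or an antihole.

For an antihole on $n\ge6$ vertices we use the doubling proof of Kim's embedding theorem [Ki, Be]. Send the generator $0$ to $1\in\mathbb Z/2$, and the others to $0$. The kernel is the right-angled Artin group on the double of $\Delta$ along the star of $0$. In the double, the vertices $1,\dots,n-2$ and the second copy of $n-1$ span an antihole on $n-1$ vertices. Retracting and repeating reduces us to a hole.

For a hole of length $n$, take the union of the squares of $[0,1]^n$ whose two directions are cyclically consecutive. This is a closed surface of Euler characteristic $2^{n-2}(4-n)<0$. Its natural map to the Salvetti complex of $A_\Delta$ is a local isometry. By canonical completion and retraction [HW, §6], its fundamental group is a retract of a finite-index subgroup of $A_\Delta$. ∎
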